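\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\begin{document}

\title{On finite orbits of quasiconvex subgroups in hyperbolic groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-elementary cubulated hyperbolic group $G$ has an infinite descending chain of subgroups of finite index along which the orbits of each quasiconvex subgroup of infinite index stay bounded in probability. The main corollary characterizes hyperfiniteness: a countable Borel equivalence relation with infinite classes is hyperfinite if and only if it is induced by a Borel action of $G$ in which all these subgroups have finite orbits. Both statements are new for free groups. We also show that this finiteness of orbits is compatible with high transitivity and maximal growth in every hyperbolic group that satisfies a separability condition and has no nontrivial finite normal subgroup. This answers a question of Bahturin and Olshanskii.
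\end{abstract}

{\bf Key words:} hyperbolic group, quasiconvex subgroup, coset graph, hyperfinite equivalence relation, highly transitive action, maximal growth

\medskip

{\bf AMS Mathematical Subject Classification: 20F67, 20E26, 20B22, 37A20, 03E15}

\section{Introduction}

The classical examples of infinite groups with finite ``small'' subgroups are due to Golod \cite{Go}: for every $r\ge2$ there is an infinite $r$-generated group whose $(r-1)$-generated subgroups are finite. Olshanskii \cite{O} found that actions can do much better. A free group of finite rank $r\ge 2$ acts highly transitively on an infinite set so that {\it every} finitely generated subgroup of infinite index has finite orbits. Shusterman \cite{Sh} constructed transitive actions with this finiteness property for LERF groups of positive rank gradient.

These constructions say nothing about the size of the action, and they give no invariant probability measure. Golod's groups are non-amenable \cite{E}, and one might expect the same of Olshanskii's examples. We show that, on the contrary, his finiteness property characterizes hyperfiniteness, although it puts no restriction on the order of growth from above.

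Call a subgroup of a hyperbolic group {\it thin} if it is quasiconvex and has infinite index. In free groups and surface groups these are all the finitely generated subgroups of infinite index. An {\it Olshanskii action} is an action in which every thin subgroup has only finite orbits. A group is {\it cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. Free groups, closed surface groups and the groups of closed hyperbolic $3$-manifolds \cite{BW} are cubulated.

\begin{theorem}\label{chain}
Every non-elementary cubulated hyperbolic group $G$ has a chain of subgroups of finite index $G\ge G_0>G_1>G_2>\dots$ with the following property. For every thin subgroup $L$ and every $\varepsilon>0$ there is a number $k$ such that, for all $n$, at least $(1-\varepsilon)[G:G_n]$ points of $G_n\backslash G$ lie in $L$-orbits of size at most $k$.
\end{theorem}

For example, a closed hyperbolic $3$-manifold has an infinite tower of finite covers in which each closed geodesic and each immersed quasi-Fuchsian surface lifts with bounded degree on all but an arbitrarily small proportion of the sheets. If only cyclic subgroups $L$ are considered, an infinite residually finite periodic quotient gives such a chain. For all thin subgroups no quotient will do, because the subgroups $G_n$ cannot be normal (Remark \ref{sharp}).

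Theorem \ref{chain} is proved in Section \ref{main}. Its main corollary, proved in Section \ref{next}, is

\begin{cy}\label{hyp}
Let $G$ be a non-elementary cubulated hyperbolic group with $r$ generators. For a countable Borel equivalence relation $E$ with infinite classes, the following are equivalent:

(a) $E$ is hyperfinite;

(b) $E$ is the orbit relation of a Borel Olshanskii action of $G$ that is faithful on every orbit;

(c) $E$ is the orbit relation of a Borel action of $G$ in which every free thin subgroup of rank at most $r$ has only finite orbits.

The implication (c)$\Rightarrow$(a) holds for every non-elementary hyperbolic group.
\end{cy}

Here $E$ lives on a standard Borel space, and it is {\it hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. The number $r$ in (c) is sharp for free groups. Earlier work on free groups in full groups treats actions in which all orbits are finite, highly transitive actions, and recurrence of individual elements \cite{EG,GHL}. We know of no previous example of a probability measure preserving Olshanskii action with infinite orbits.

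Our second theorem concerns the question, raised in \cite{BO} and repeated at the end of \cite{O}, whether an Olshanskii action of a free group can have maximal growth. For a finite generating set $S$ of $G$, let $\mathcal B_S(n)$ be the ball of radius $n$ about $1$, and for $H\le G$ put
$$c_S(H)=\inf_n\frac{\#\{Hg : g\in \mathcal B_S(n)\}}{\#\mathcal B_S(n)} .$$
The action on $H\backslash G$ has {\it maximal growth} with respect to $S$ if $c_S(H)>0$ (see \cite{BO,Ch}). A subgroup is {\it separable} if it is an intersection of subgroups of finite index.

\begin{theorem}\label{growth}
For a non-elementary hyperbolic group $G$ without nontrivial finite normal subgroups, the following are equivalent.

(S) Every quasiconvex subgroup of a thin subgroup $B$ is separable in $B$.

(G) For every thin subgroup $A$ and every finite set $\Sigma\subset G\setminus A$, there is a subgroup $R\ge A$ disjoint from $\Sigma$ such that the action on $R\backslash G$ is a faithful, highly transitive Olshanskii action of maximal growth with respect to every finite generating set.
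\end{theorem}

Condition (S) holds for cubulated hyperbolic groups \cite{A,HW}, so the answer to the question is positive. It fails for $H*\mathbb Z$ if $H$ is a hyperbolic group that is not residually finite; such a group was recently announced in \cite{OA}. Actions of maximal growth in which {\it cyclic} subgroups have finite orbits were constructed in \cite{BO} for free groups and in \cite{Ch} for hyperbolic groups. For high transitivity of hyperbolic groups see \cite{Ch2,HO}. The results of \cite{Sh} do not apply to closed hyperbolic $3$-manifold groups, whose rank gradient is zero. Theorem \ref{growth} is proved in Section \ref{last}.

\section{Preliminaries: thin subgroups, broken lines, and joins}

From now on $G$ is a non-elementary hyperbolic group, and actions on sets of cosets are right actions. We fix a word metric $d(g,h)=|g^{-1}h|$. We write $(x\cdot y)_w$ for the Gromov product, put $(x\cdot y)=(x\cdot y)_1$, and choose $\delta$ so that
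$$(x\cdot y)_w\ge\min\{(x\cdot z)_w,(z\cdot y)_w\}-\delta$$
for all points of the Cayley graph. We use the following standard facts \cite{BH,GH,KS}.

A finitely generated subgroup is quasiconvex if and only if it is undistorted. Cyclic subgroups are quasiconvex. Quasiconvexity is preserved by conjugation, commensurability, finite intersections and passage to free factors.

The boundary $\partial G$ is compact and has no isolated points. If $z_n\to\zeta$, $z_n^{-1}\to\zeta'$ and $x_n\to\xi\ne\zeta'$, where $\zeta,\zeta',\xi\in\partial G$, then $z_nx_n\to\zeta$. The pairs $(g^+,g^-)$ of attracting and repelling points of elements of infinite order are dense in $\partial G\times\partial G$. An infinite normal subgroup contains infinitely many elements of infinite order with pairwise disjoint sets $\{g^+,g^-\}$. The limit set $\Lambda A$ of a thin subgroup $A$ is closed and nowhere dense. If $G$ has no nontrivial finite normal subgroups, then the fixed set in $\partial G$ of each $z\neq1$ is nowhere dense (see \cite{AD}).

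The next lemma is also well known.

\begin{lemma}\label{broken}
Let $p_0,\dots,p_n$ satisfy $(p_{i-1}\cdot p_{i+1})_{p_i}\le c$ for $0<i<n$ and $d(p_{i-1},p_i)>2c+2\delta$ for $1<i<n$. Then $(p_0\cdot p_{i+1})_{p_i}\le c+\delta$ for $0<i<n$, and
$$d(p_0,p_n)\ge\sum_{i=1}^n d(p_{i-1},p_i)-2(n-1)(c+\delta).$$
\end{lemma}

\proof The first inequality is given for $i=1$. For $i>1$, induction yields
$$(p_0\cdot p_{i-1})_{p_i}=d(p_{i-1},p_i)-(p_0\cdot p_i)_{p_{i-1}}>c+\delta.$$
Since $(p_{i-1}\cdot p_{i+1})_{p_i}\le c$, hyperbolicity forces $(p_0\cdot p_{i+1})_{p_i}\le c+\delta$. Adding these inequalities gives the second claim.
\endproof

\begin{lemma}\label{schottky}
Let $N$ be an infinite normal subgroup of $G$ and let $s_1,\dots,s_r\in G$. There are elements $u_i,v_i\in N$ of infinite order such that, for all large $n$, the elements $u_i^ns_iv_i^n$ $(1\le i\le r)$ freely generate a thin subgroup.
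\end{lemma}

\proof Put $s_0=1$. Choose $u_0,\dots,u_r$ and then $v_0,\dots,v_r$ in $N$ so that the $2r+2$ points $u_i^+,v_i^-$ are distinct and $s_iv_i^+\ne u_i^-$. Put $y_i=u_i^ns_iv_i^n$. As $n\to\infty$, we have $y_i\to u_i^+$ and $y_i^{-1}\to v_i^-$. So the lengths of the $y_i$ tend to infinity, while the Gromov products of distinct elements among the $y_i^{\pm1}$ stay bounded. By Lemma \ref{broken}, for large $n$ the elements $y_0,\dots,y_r$ freely generate an undistorted subgroup. Its free factor $\langle y_1,\dots,y_r\rangle$ is thin.
\endproof

The following consequence extends the faithfulness argument of \cite[Section 4]{O}.

\begin{lemma}\label{kernel}
An Olshanskii action of $G$ with an infinite orbit has finite kernel.
\end{lemma}

\proof If the kernel $N$ is infinite, apply Lemma \ref{schottky} to $N$ and a generating set of $G$. The resulting thin subgroup has the same orbits as $G$, a contradiction.
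\endproof

We say that $J$ {\it virtually contains} $B$ if $[B:B\cap J]<\infty$. The next two lemmas carry Theorem 1.1 of \cite{O} over to thin subgroups. The first follows Gitik's combination argument \cite{Gi}, and the second simplifies the symmetrization used in \cite[Lemma 3.4]{O}.

\begin{lemma}\label{weak}
Assume (S). Any finite family of thin subgroups is virtually contained in one thin subgroup.
\end{lemma}

\proof By induction it suffices to treat two subgroups $A$ and $B$. Put $D=A\cap B$.

We claim that there is $c$ such that, whenever $a\in A$, $b\in B$ and $(a\cdot b)>c$, some $e\in D$ satisfies $|e^{-1}a|+|e^{-1}b|<|a|+|b|$. Indeed, the points of the geodesics $[1,a]$ and $[1,b]$ at distance $(a\cdot b)$ from $1$ are uniformly close to each other, and hence to both $A$ and $B$. In any finitely generated group, the intersection of bounded neighborhoods of two subgroups lies in a bounded neighborhood of their intersection. So these points are uniformly close to some $e\in D$, and the claim follows.

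Choose $g$ of infinite order with $g^+\notin\Lambda A\cup\Lambda B$. There is $c_1$ with $(g^m\cdot y)\le c_1$ for all $m\ge1$ and $y\in A\cup B$. By (S) there are subgroups $A_1\le A$ and $B_1\le B$ of finite index, both containing $D$, whose elements outside $D$ are longer than $4c+4\delta+c_1$. Put $J=\langle A_1,B_1\rangle$.

Write an element $h\in J\setminus D$ as $y_1\cdots y_n$, with factors taken alternately from $A_1\setminus D$ and $B_1\setminus D$, and with $\sum|y_i|$ as small as possible. By the claim, $(y_i^{-1}\cdot y_{i+1})\le c$. Lemma \ref{broken} gives $|h|\ge\frac12\sum|y_i|$. As $A_1$ and $B_1$ are undistorted, so is $J$. The same lemma, applied in the reverse direction, gives $(y_1\cdot h)\ge|y_1|-c-\delta>c_1$. Thus $h$ is not a positive power of $g$. No such power lies in $D$ either, so $J$ has infinite index.
\endproof

\begin{lemma}\label{close}
Assume (S). For thin subgroups $A$ and $B$, there is a thin subgroup that contains $A$ and virtually contains $B$.
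\end{lemma}

\proof Let $J_1$ be thin and virtually contain $A$ and $B$. There are only finitely many subgroups $aJ_1a^{-1}$ with $a\in A$, so some thin subgroup $J$ virtually contains all of them. In particular, $J$ virtually contains $A$. Hence $J_0=\bigcap_{a\in A}aJa^{-1}$ is a finite intersection, and it is thin. Every term of this intersection virtually contains $J_1$. So $J_0$ virtually contains $A$ and $B$. Since $A$ normalizes $J_0$, the product $AJ_0$ is a subgroup in which $J_0$ has finite index. It is the required subgroup.
\endproof

The orbit of a point $Ag$ under a subgroup $L$ is finite exactly when $A$ virtually contains $gLg^{-1}$. So Lemma \ref{close} allows us to make finitely many given orbits of thin subgroups finite by enlarging $A$ to another thin subgroup.

\section{Main lemmas and proof of Theorem \ref{chain}}\label{main}

In this section $G$ is cubulated. By Agol's theorem \cite{A}, it has a subgroup of finite index that is the fundamental group of a compact special cube complex. Every quasiconvex subgroup of $G$ is then separable \cite{HW}. We also use the following fact \cite[Proposition 1.2]{Bo}: if a hyperbolic group splits as a finite graph of groups with quasiconvex edge groups, then the vertex groups are quasiconvex.

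\begin{lemma}\label{hnn}
The group $G$ has a torsion-free subgroup of finite index of the form
$$G_0=\langle V,t\mid t^{-1}ct=\alpha(c),\ c\in C\rangle,$$
where $\alpha:C\to V$ is an embedding of a subgroup $C\le V$, and $C$ and $V$ are thin.
\end{lemma}

\proof Let $H$ be the fundamental group of the special complex. Successive cuts along hyperplanes reduce the complex to points. The first cut that gives a nontrivial splitting shows that $H$ splits nontrivially over a quasiconvex subgroup $D$. If this splitting is an HNN extension, we are done.

Otherwise $H=V_1*_DV_2$ with $D\ne V_1,V_2$. Since $D$ is separable, there is a finite quotient of $H$ in which the image $\bar D$ is proper in both $\bar V_1$ and $\bar V_2$. Then $H$ maps onto the infinite virtually free group $\bar V_1*_{\bar D}\bar V_2$. Let $G_0$ be the preimage of a free subgroup of finite index. It acts on the Bass--Serre tree of $H$ and has a nontrivial free quotient in which all vertex stabilizers die. So the quotient graph contains a cycle. An edge of this cycle gives the required HNN splitting.
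\endproof

Fix this splitting, and generate $G_0$ by $t$ together with finitely many generators of $V$. We identify a $G_0$-set with its labeled graph. To give a $G_0$-set is to give a $V$-set and a permutation $t$ of it with $xct=xt\alpha(c)$ for all points $x$ and all $c\in C$.

Let $X$ be a finite transitive $G_0$-set with a base point, and let $K$ be the stabilizer of that point. A {\it wall} in $X$ is a $C$-orbit $O$. The {\it edges of the wall} are the $t$-edges that start in $O$. Deleting them, we obtain the {\it cut graph} $P=P(X,O)$, which has the same vertices as $X$.

\begin{lemma}\label{wall}
The graph $P$ is connected. The labels of its closed paths at the base point form a thin subgroup $A\le K$. For every subgroup $A'$ with $A\le A'\le K$, the graph $P$ embeds in $A'\backslash G_0$, and the natural map $A'\backslash G_0\to X$ is the identity on $P$.
\end{lemma}

\proof Each of the sets $O$ and $Ot$ lies in one $V$-orbit. So if $P$ is disconnected, it has two components, and the component $Y$ containing $O$ misses $Ot$. Then $Yt^{-1}=Y\setminus O$, which is impossible for a finite set.

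The group $K$ splits as a graph of groups whose vertices are the $V$-orbits and whose edges are the $C$-orbits in $X$. Collapse all edges except $O$. Then $K$ becomes an HNN extension with vertex group $A$, and the edge group has finite index in a conjugate of $C$. Hence $A$ is thin.

Finally, send the end of a path in $P$ that starts at the base point and has label $w$ to $A'w$. This is a well-defined map of labeled graphs. Its composition with the map to $X$ is the identity on $P$, so it is injective.
\endproof

Enumerate the thin subgroups of $G_0$ as $L_1,L_2,\dots$. For each $j$, fix a finite bouquet of cycles $\Gamma_j$, with base vertex $o_j$, whose cycles are labeled by words generating $L_j$.

For a labeled graph $\Gamma$ and a $G_0$-set $Y$, the graph $\Gamma\times Y$ has an $s$-edge from $(q,y)$ to $(q',ys)$ for each $y\in Y$ and each $s$-edge of $\Gamma$ from $q$ to $q'$. It is a covering of $\Gamma$. The component of $(o_j,y)$ in $\Gamma_j\times Y$ meets $\{o_j\}\times Y$ in the orbit $yL_j$. The component of any other vertex $(q,y)$ corresponds in the same way to the orbit of $y$ under a conjugate of $L_j$.

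Given a wall $O$ in $X$, we call $x\in X$ {\it $j$-clear} if no edge in the component of $(o_j,x)$ lies over an edge of the wall.

In the next lemma we first close up the orbits that leave $P$, which may take a very large number of new points. Then we insert so many copies of $P$ that these points become negligible. The insertion resembles the gluing of coset diagrams along handles (see \cite{Ev}) and cutting and stacking in ergodic theory.

\begin{lemma}\label{step}
Let $O$ be a wall in a finite transitive $G_0$-set $X$, and let $n\ge1$. There are a finite transitive $G_0$-set $X''$ with $|X''|>|X|$, an equivariant map $\pi:X''\to X$, a wall $O'$ in $X''$, and a subset $I\subset X''\setminus O'$ such that

(a) $|I|\ge(1-2^{-n})|X''|$;

(b) every point of $I$ is $j$-clear with respect to $O'$ for all $j\le n$;

(c) if $y\in I$ and $\pi(y)$ is $j$-clear with respect to $O$, then $|yL_j|=|\pi(y)L_j|$.
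\end{lemma}

\proof Let $P$, $A$ and $K$ be as in Lemma \ref{wall}, and put $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_n$. For $A\le H\le K$, let $\mathcal C(H)$ be the union of those components of $\Gamma\times(H\backslash G_0)$ that contain a vertex $(q,p)$ with $p\in P$. Let $\Omega(H)$ be its projection to $H\backslash G_0$; it contains $P$. When $H$ is enlarged, the old sets $\mathcal C$ and $\Omega$ map onto the new ones.

By Lemma \ref{close}, there is a thin subgroup $A_1\ge A$ for which the finitely many components in question are finite. Intersecting with $K$, we may assume that $A_1\le K$. Now $\Omega(A_1)$ is finite and $C$ is thin. So a second application of Lemma \ref{close} gives a thin subgroup $A_2$, with $A_1\le A_2\le K$, for which $\Omega(A_2)C$ is finite.

Since $A_2$ is separable and has infinite index, there is a subgroup $K'$ of finite index with $A_2\le K'\le K$ and $[G_0:K']>|\Omega(A_2)C|$. Put $X'=K'\backslash G_0$. Then $\Omega(K')C\ne X'$, so $X'$ has a wall $O'$ disjoint from $\Omega(K')$.

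For $m\ge1$, put $I=P\times\{1,\dots,m\}$ and $X''=X'\sqcup I$. Identify the copy of $P$ in $X'$ with $P\times\{0\}$. The group $V$ already acts on each part. Let $t_X$ and $t_{X'}$ denote the actions of $t$ on $X$ and on $X'$. We let $t$ act as $t_{X'}$ on $X'\setminus O$, and we put
$$(x,i)t=\begin{cases}(xt_X,\,i)& \text{if } x\notin O,\ 1\le i\le m,\\ (xt_X,\,i+1)&\text{if } x\in O,\ 0\le i<m,\\ xt_{X'}&\text{if } x\in O,\ i=m.\end{cases}$$
This is a permutation of $X''$. It satisfies the defining relations of $G_0$, because $O$ is $C$-invariant and each formula does. Every $t$-edge of $X'$ starting in $O$ has been replaced by a path through the connected copies of $P$, so $X''$ is transitive. The natural map $X'\to X$ extends to an equivariant map $\pi$ by $\pi(x,i)=x$. The set $O'$ is still a wall, and (a) holds for large $m$.

To prove (b), consider the vertices of $\Gamma\times X''$ that belong to $\mathcal C(K')$ or lie over $I$. We check that no edge leaves this set. An edge with neither end over $I$ is an edge of $\Gamma\times X'$, so it cannot leave $\mathcal C(K')$. An edge with exactly one end over $I$ has its other end of one of two kinds. It may be a vertex $(q,x)$ with $x\in O\subset P$. Or it may be a vertex $(q',xt_{X'})$ that is adjacent to such a vertex in $\Gamma\times X'$. In both cases this end belongs to $\mathcal C(K')$. So our set is a union of components. None of its vertices lies over $O'$, and (b) follows.

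Finally, let $x\in X$ be $j$-clear. The component of $(o_j,x)$ lies over the edges of $P$, so it has an isomorphic copy over $P\times\{i\}$. This copy covers $\Gamma_j$, and therefore it is the whole component of $(o_j,(x,i))$. This proves (c).
\endproof

\medskip

{\bf Proof of Theorem \ref{chain}.} Let $X_0=O_0$ be a point. For $n\ge1$, apply Lemma \ref{step} to $X_{n-1}$, $O_{n-1}$ and $n$, and denote the result by $X_n$, $O_n$, $I_n$. Choosing compatible base points, we have $X_n=G_n\backslash G_0$ for a strictly descending chain of subgroups $G_n$.

Let $\mu_0$ be the probability measure on $\varprojlim X_n$ that projects to the uniform measure on each $X_n$. By (a) and the Borel--Cantelli lemma, almost every point $x=(x_n)$ has $x_n\in I_n$ for all large $n$. Fix such a point and an index $j$. By (b), $x_n$ is $j$-clear for all large $n$. By (c), the sequence $|x_nL_j|$ is eventually constant. Hence the orbit $xL_j$ is finite.

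Now let $\widehat X=\varprojlim G_n\backslash G$, with its invariant probability measure $\mu$. It is a finite union of translates of $\varprojlim X_n$. For a thin subgroup $L\le G$, an element $g\in G$ and a point $x\in\varprojlim X_n$, the orbit $xgL$ is finite whenever the orbit of $x$ under the thin subgroup $gLg^{-1}\cap G_0$ is finite. Therefore the invariant Borel set
$$Z=\{x\in\widehat X : xL\text{ is finite for every thin }L\le G\}$$
has measure $1$. Given $L$ and $\varepsilon$, choose $k$ with $\mu\{x:|xL|\le k\}\ge1-\varepsilon$. Projection to $G_n\backslash G$ does not increase the sizes of orbits, and the theorem follows. $\Box$

\section{Corollaries for the actions of hyperbolic groups}\label{next}

We keep the notation $\widehat X$, $\mu$, $Z$. The measure $\mu$ is non-atomic. It is ergodic, since it is the only invariant probability measure on $\widehat X$. Each $G$-orbit in $Z$ is infinite, because it maps onto every $G_n\backslash G$. The kernel of the action on such an orbit is finite by Lemma \ref{kernel}. It lies in a conjugate of the torsion-free group $G_0$, so it is trivial.

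We need the classification theorem of Dougherty, Jackson and Kechris \cite[Theorem 9.1]{DJK}. It concerns non-smooth hyperfinite Borel equivalence relations with infinite classes, and says that two of them are Borel isomorphic if their sets of ergodic invariant probability measures have the same cardinality. A relation with a non-atomic ergodic invariant probability measure is non-smooth.

\medskip

{\bf Proof of Corollary \ref{hyp}.} Clearly (b) implies (c).

Assume (c), where $G=\langle s_1,\dots,s_r\rangle$ is any non-elementary hyperbolic group. Take $u_i,v_i$ from Lemma \ref{schottky} with $N=G$. For large $k$, the orbit relation $E_k$ of the subgroup
$$\langle u_i^{k!}s_iv_i^{k!} : 1\le i\le r\rangle$$
has finite classes. For any point $x$, the orbits $x\langle u_i\rangle$ and $xs_i\langle v_i\rangle$ are finite. So $xu_i^{k!}s_iv_i^{k!}=xs_i$ for all $k$ that are large enough in terms of $x$. The Borel equivalence relations $F_m=\bigcap_{k\ge m}E_k$ increase with $m$ and have finite classes. Their union is an equivalence relation contained in $E$, and it contains all pairs $(x,xs_i)$. Hence it equals $E$, and (a) holds.

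Assume (a). Let $G$ act on $Z\times2^{\mathbb N}$, trivially on the second factor, and let $E_*$ be the orbit relation. This action has the properties in (b), so $E_*$ is hyperfinite by the previous paragraph. Its classes are infinite, and the measures $\mu\times\delta_\omega$ give continuum many non-atomic ergodic invariant probability measures, which is the largest possible number.

The disjoint union $E\sqcup E_*$ has the same properties. By the classification theorem, it is Borel isomorphic to $E_*$. Thus $E$ is isomorphic to the restriction of $E_*$ to an invariant Borel set. Transporting the action from this set, we obtain (b). $\Box$

\medskip

\begin{rk}\label{sharp}
These statements are sharp in several respects.

(1) For the free group of rank $r$, one cannot replace $r$ by $r-1$ in (c). Golod's construction gives an $r$-generated Golod--Shafarevich group whose $(r-1)$-generated subgroups are finite, and this group is non-amenable \cite{E}. The free part of its Bernoulli shift is not hyperfinite.

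(2) Theorem \ref{chain} fails for infinite hyperbolic groups with property (T). Indeed, the limit of such a chain would give a probability measure preserving Olshanskii action with infinite orbits. Its orbit relation would be $E=\bigcup F_m$, as above. The unit vectors $(x,y)\mapsto|[x]_{F_m}|^{-1/2}1_{F_m}(x,y)$ would be almost invariant in $L^2(E)$, which has no nonzero invariant vectors.

(3) For no chain as in Theorem \ref{chain} is $Z$ equal to $\widehat X$. Otherwise take $g\in G$ of infinite order. By Baire's theorem, a nontrivial power of $g$ fixes pointwise a cylinder set. The stabilizer of this cylinder has finite index in $G$, and its action on the cylinder contradicts Lemma \ref{kernel}. In particular, the $G_n$ cannot all be normal, since then the orbits of a subgroup in $\widehat X$ would all have the same size.
\end{rk}

The walls also show that amenability is forced on each single orbit, with no measure given in advance.

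\begin{cy}\label{amen}
Every transitive Olshanskii action of a non-elementary cubulated hyperbolic group has an invariant mean.
\end{cy}

\proof Let $Y$ be the set acted on, and let $y\in Y$. Let $P_n=P(X_n,O_n)\subset A_n\backslash G_0$ be given by Lemma \ref{wall}. This set is $V$-invariant, and
$$|P_nt\setminus P_n|\le|O_n|\le2^{-n}|P_n|.$$
Since $A_n$ is thin, the orbit $yA_n$ is finite. Send each coset $A_ng$ to the uniform probability measure on $yA_ng$. This defines a $G_0$-equivariant contraction $\ell^1(A_n\backslash G_0)\to\ell^1(Y)$ that preserves probability measures. The images of the uniform measures on the $P_n$ are asymptotically $G_0$-invariant. So $Y$ has a $G_0$-invariant mean, and averaging over the cosets of $G_0$ gives a $G$-invariant one.
\endproof

\section{Maximal growth and proof of Theorem \ref{growth}}\label{last}

As in \cite{BO,Ch}, we enlarge a subgroup step by step and lose a little growth at each step. The next lemma makes the loss small for any enlargement that is deep enough inside a fixed thin subgroup.

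We use two counting results, valid for any finite generating set $S$. By \cite{Co}, there are $\lambda>1$ and $\kappa$ such that $\kappa^{-1}\lambda^n\le\#\mathcal B_S(n)\le\kappa\lambda^n$ for all $n\ge0$. By \cite[Theorem 1.1]{DFW}, a thin subgroup $B$ has growth rate less than $\lambda$ in the metric of $G$. Hence $\sum_{a\in B}\lambda^{-|a|}<\infty$.

\begin{lemma}\label{loss}
Let $B$ be thin and let $S$ be a finite generating set of $G$. Then $c_S(B)>0$. For every $\varepsilon>0$ there is a finite set $\Phi\subset B$ such that
$$c_S(A')\ge c_S(A)-\varepsilon$$
whenever $A\le A'\le B$ and $A'\cap\Phi\subset A$.
\end{lemma}

\proof We use the word metric of $S$ and assume that $\varepsilon<1$. By quasiconvexity, there is an integer $c$ such that $|a^{-1}g|\le|g|-|a|+c$ whenever $a$ is a point of $B$ nearest to $g$. Let $N_\rho$ be the set of elements $g$ that have a nearest point $a\in B$ with $|a|>\rho$. Then
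$$\#(N_\rho\cap\mathcal B_S(n))\le\kappa\lambda^{n+c}\sum_{a\in B,\ |a|>\rho}\lambda^{-|a|}.$$
Fix $\rho$ so large that this is at most $\varepsilon\,\#\mathcal B_S(n)$ for all $n$, and put $\Phi=B\cap\mathcal B_S(2\rho)$.

Suppose that $h\in B$ and that neither $g$ nor $hg$ lies in $N_\rho$. If $a\in B$ is nearest to $g$, then $ha$ is nearest to $hg$. So $|a|\le\rho$ and $|ha|\le\rho$, whence $h\in\Phi$.

Thus each coset of $B$ has at most $\#\Phi$ elements outside $N_\rho$, and $c_S(B)\ge(1-\varepsilon)/\#\Phi$. Also, if $A'\cap\Phi\subset A$, then two elements outside $N_\rho$ that lie in one coset of $A'$ lie in one coset of $A$. At most $\varepsilon\,\#\mathcal B_S(n)$ cosets of $A$ meet $N_\rho\cap\mathcal B_S(n)$, and the second claim follows.
\endproof

For high transitivity we use a ping-pong argument like those in \cite{BO,Ch2,HO}. We arrange it so that the new generators can be pushed to infinity inside one thin subgroup.

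\begin{lemma}\label{trans}
Suppose that $G$ has no nontrivial finite normal subgroups. Let $A$ be thin, and let $(Ag_1,\dots,Ag_k)$ and $(Ah_1,\dots,Ah_k)$ be tuples of distinct cosets. There is a thin subgroup $B\ge A$ with the following property. For every finite set $\Phi\subset G$, there are a thin subgroup $A'$ and an element $b\in G$ such that $A\le A'\le B$, $A'\cap\Phi\subset A$, and $A'g_jb=A'h_j$ for all $j$.
\end{lemma}

\proof Let $W=W^{-1}$ be the union of the sets $p^{-1}Aq$ over all $p,q\in\{1,g_1,\dots,g_k,h_1,\dots,h_k\}$. Its limit set $\Lambda$ is a finite union of translates of $\Lambda A$, so it is closed and nowhere dense. By Baire's theorem, there are six distinct points $\xi_1^\pm,\xi_2^\pm,\xi_3^\pm$ in $\partial G\setminus\Lambda$ such that $z\xi'\ne\xi$ for all $z\in W\setminus\{1\}$ and all $\xi,\xi'$ among the six, equal or not.

There are a constant $c$ and neighborhoods $U(\xi)$ of these points in $G\cup\partial G$ with the following property. For group elements $x\in U(\xi)$, $x'\in U(\xi')$ and $z\in W$,
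\begin{equation}\label{corner}
(x\cdot z)\le c,\qquad\text{and}\qquad (x\cdot zx')\le c\quad\text{unless } z=1 \text{ and }\xi=\xi'.
\end{equation}
The first inequality holds because $\xi\notin\Lambda$. If the second failed, we would have $x_n'\to\xi'$ and $z_nx_n'\to\xi$ for some $z_n\in W$, with $z_n\ne1$ if $\xi=\xi'$. A constant subsequence of $(z_n)$ contradicts the choice of the points. Otherwise we may assume that $z_n\to\zeta\in\Lambda$ and $z_n^{-1}\to\zeta'\in\Lambda$. Then $z_nx_n'\to\zeta\ne\xi$, again a contradiction.

Choose $b_1,b_2,b_3\in G$, longer than $4c+4\delta+1$, with $b_i^{\pm1}\in U(\xi_i^\pm)$. Put
$$x_j=g_jb_1g_j^{-1},\qquad y_j=g_jb_2h_j^{-1}\qquad(1\le j\le k).$$
Consider a reduced word $a_0f_1a_1\cdots f_na_n$, $n\ge1$, in the abstract free product of $A$ and the free group on the letters $x_j,y_j,b_3$. Here $a_l\in A$, each $f_l$ is a letter or its inverse, and $a_l\neq1$ if $f_{l+1}=f_l^{-1}$. Its value in $G$ is
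$$w=z_0\beta_1z_1\cdots\beta_nz_n,$$
where $z_l\in W$ and each $\beta_l$ is one of the symbols $b_i^{\pm1}$. If $\beta_{l+1}=\beta_l^{-1}$, then $z_l$ has the form $g_j^{-1}a_lg_{j'}$, $h_j^{-1}a_lh_{j'}$ or $a_l$. In this case $z_l\ne1$, because the word is reduced and the cosets in each tuple are distinct.

Follow the broken line whose segments are labeled by $z_0\beta_1,\dots,z_{n-1}\beta_n,z_n$. By (\ref{corner}), $|z_{l-1}\beta_l|\ge|z_{l-1}|+|\beta_l|-2c$. The Gromov product of $\beta_l^{-1}$ with the label of the next segment is at most $c$, while
$$\big(\beta_l^{-1}\cdot(z_{l-1}\beta_l)^{-1}\big)=|\beta_l|-(\beta_l\cdot z_{l-1}^{-1})>c+\delta.$$
So the Gromov product at every corner is at most $c+\delta$. Lemma \ref{broken} gives $|w|\ge n+\sum|z_l|$. Hence the free product embeds in $G$ as an undistorted subgroup. Its proper free factor $B=A*F(x_j,y_j)$ is thin.

For $m\ge1$, the subgroup $A_m=\langle A,x_1^my_1,\dots,x_k^my_k\rangle$ is a free factor of $B$, so it is thin. The normal form in $B$ of any element of $A_m\setminus A$ contains some $x_j^{\pm m}$. Therefore $A_m\cap\Phi\subset A$ for large $m$. Since $x_j^my_j=g_jb_1^mb_2h_j^{-1}$, we may take $A'=A_m$ and $b=b_1^mb_2$.
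\endproof

\medskip

{\bf Proof of Theorem \ref{growth}.} Assume (G). Let $D$ be a quasiconvex subgroup of a thin subgroup $B$, and let $g\in B\setminus D$. Apply (G) to $A=D$ and $\Sigma=\{g\}$. Then $R\cap B$ has finite index in $B$, contains $D$ and omits $g$. So (S) holds.

Assume (S). Enumerate the finite generating sets of $G$ as $S_1,S_2,\dots$. Make one list of all thin subgroups and all pairs of tuples $(g_1,\dots,g_k)$, $(h_1,\dots,h_k)$ of elements of $G$. We construct thin subgroups $A=A_0\le A_1\le\dots$, disjoint from $\Sigma$, such that
\begin{equation}\label{keep}
c_{S_i}(A_n)\ge(1-2^{-n})\,c_{S_i}(A_{n-1})\qquad(i\le n).
\end{equation}

Suppose that the $n$-th item is a thin subgroup $L$. By Lemma \ref{close}, some thin subgroup $B\ge A_{n-1}$ virtually contains $L$. Let $\Phi$ be the union of $\Sigma$ and the sets that Lemma \ref{loss} provides for $B$, $S_i$ and $\varepsilon=2^{-n}c_{S_i}(A_{n-1})>0$, where $i\le n$. By (S), there is a subgroup $A_n$ of finite index in $B$ that contains $A_{n-1}$ and has $A_n\cap\Phi\subset A_{n-1}$. It virtually contains $L$ and satisfies (\ref{keep}).

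Suppose that the $n$-th item is a pair of tuples, each consisting of elements from distinct cosets of $A_{n-1}$. Take $B$ from Lemma \ref{trans} for the subgroup $A_{n-1}$, define $\Phi$ as before, and let $A_n$ be the subgroup $A'$ of that lemma. For any other pair of tuples, put $A_n=A_{n-1}$.

The union $R$ of the $A_n$ contains $A$ and misses $\Sigma$. On a fixed ball, the partition into cosets of $R$ agrees with the partition into cosets of $A_n$ for large $n$. So by (\ref{keep}),
$$c_{S_i}(R)\ge c_{S_i}(A_{i-1})\prod_{n\ge i}(1-2^{-n})>0$$
for every $i$. In particular, $R$ has infinite index.

The subgroup $R$ virtually contains every thin subgroup, so the action on $R\backslash G$ is an Olshanskii action. It is faithful by Lemma \ref{kernel}. Elements from distinct cosets of $R$ lie in distinct cosets of every $A_n$. Hence any two $k$-tuples of distinct points of $R\backslash G$ were joined at some step, and the action is highly transitive. $\Box$

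\medskip

\begin{rk}
For cubulated groups, Corollary \ref{amen} shows that the actions just constructed have an invariant mean in spite of their maximal growth.

The construction of Section \ref{main} uses only separability, Lemma \ref{close} and a splitting. So Theorem \ref{chain} also holds for every finitely generated LERF group of positive rank gradient that splits nontrivially over a finitely generated subgroup, for instance for non-abelian limit groups. In this setting ``thin'' means ``finitely generated of infinite index'', and \cite[Theorem 1.1]{Sh} replaces Lemma \ref{close}.

We leave two questions open. The actions built for Corollary \ref{hyp} are imprimitive; can they be made highly transitive on every orbit when $G$ has no nontrivial finite normal subgroups? And must a hyperbolic group that has a chain as in Theorem \ref{chain} have a subgroup of finite index that splits over a quasiconvex subgroup?
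\end{rk}

\end{document}
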